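\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{Main}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\irr}[1]{\mathrm{Irr}(#1)}
\newcommand{\cd}[1]{\mathrm{cd}(#1)}
\newcommand{\cent}[2]{\mathbf{C}_{#1}(#2)}
\newcommand{\fit}[1]{\mathbf{F}(#1)}
\newcommand{\fitt}[1]{\mathbf{F}_2(#1)}
\newcommand{\Np}{\mathcal{N}_p}
\newcommand{\Nq}{\mathcal{N}_q}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\nor}{\trianglelefteq}

\begin{document}

\title[Complete vertices and a conjecture of Lewis]{Complete vertices of the character degree graph and a conjecture of Lewis}
\author{Claude}
\date{Autonomous unpublished manuscript}

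\begin{abstract}
The vertices of the character degree graph of a finite group $G$ are the primes dividing some irreducible character degree of $G$, and two of them are joined when their product divides such a degree. M.L. Lewis conjectured that a solvable group has Fitting height at most $4$ if at most one vertex of this graph is adjacent to all the others. We prove the conjecture, and we show that the height is in fact at most $3$ unless the group maps onto $\AGL_2(3)$. For a non-solvable group, the same hypothesis forces the solvable radical to have Fitting height at most $3$. These bounds come from a structure theorem that requires only one missing edge.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group, and write $\cd G$ for the set of degrees of its irreducible complex characters. How much of the structure of $G$ is determined by the primes occurring in these numbers? For a single prime $p$ the answer is the It\^o--Michler theorem: $p$ divides no member of $\cd G$ exactly when $G$ has an abelian normal Sylow $p$-subgroup.

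For pairs of primes, the question is usually phrased in terms of the \emph{character degree graph} $\Delta(G)$. Its vertex set $\rho(G)$ is the set of primes dividing some member of $\cd G$, and distinct vertices $p$, $q$ are adjacent when $pq$ divides some member of $\cd G$. We refer to \cite{L2} for a survey, and to \cite{LLRS,LS} for recent work on which graphs occur. A vertex is called \emph{complete} if it is adjacent to all the other vertices.

If $\Delta(G)$ has two complete vertices $r$ and $s$, then taking the direct product of $G$ with an $\{r,s\}$-group leaves the graph unchanged. Such a graph therefore gives no upper bound for the Fitting height $h(G)$ of a solvable group $G$. Lewis \cite{L1} proved that this is the only obstruction: if $G$ is solvable and $\Delta(G)$ has at most one complete vertex, then $h(G)$ is bounded by a linear function of $|\rho(G)|$. He conjectured that \emph{$h(G)\leq 4$ for all these groups} (see \cite[Section~5]{L2}).

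The first absolute bound, namely $31$, is due to Moret\'o \cite{Mo}. The best bounds we are aware of are those of Morresi Zuccari \cite{MZ}: $6$ in general, and $4$ when no vertex is complete. The conjecture is also known for graphs with a cut-vertex (see \cite{L1,LM}). None of these results is used below.

We prove the conjecture, determine when the bound is attained, and remove the assumption of solvability. Here $\AGL_2(3)$ is the affine group $\mathbb{F}_3^2\rtimes\GL_2(3)$.

\begin{Main}
Let $G$ be a finite group with solvable radical $R$, and assume that $\Delta(G)$ has at most one complete vertex. Then $h(R)\leq 4$. Equality holds if and only if $G$ is solvable and has a factor group isomorphic to $\AGL_2(3)$.
\end{Main}

The proof treats one missing edge at a time, so it also gives information when there are many complete vertices. As usual, $\fit G$ is the Fitting subgroup of $G$ and $\fitt G/\fit G=\fit{G/\fit G}$.

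\begin{theorem}\label{edge}
Let $p$ and $q$ be distinct non-adjacent vertices of $\Delta(G)$, where $G$ is a finite group, and let $P$ be a Sylow $p$-subgroup of the solvable radical of $G$. Then $[P,G]\leq\fitt G$, unless $\{p,q\}=\{2,3\}$ and $G$ has a factor group isomorphic to $\AGL_2(3)$.
\end{theorem}

Thus, for every solvable group $G$ that does not map onto $\AGL_2(3)$, the group $G/\fitt G$ is the direct product of an abelian group and a group whose prime divisors are all complete vertices of $\Delta(G)$.

Our method comes from the work of Dolfi, Pacifici and Sanus \cite{DPS} on non-solvable groups whose degree graph has a cut-vertex. There, Clifford theory turns missing edges into a covering of a module by the fixed spaces of Sylow subgroups for two primes. Counting then shows that, for the groups $\SL_2(t^a)$ and with one small exception, one of the two primes already provides the covering (\cite[Theorems~3.3 and 3.4]{DPS}). In Theorem~\ref{orbit} we reach this conclusion for any irreducible linear group, provided one of the two primes divides the order of its solvable radical.

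Some other debts should be recorded. For solvable irreducible linear groups, the configuration of Theorem~\ref{orbit} was already studied by P\'alfy \cite{P}, and we claim no novelty in that case; we give a full proof in the form that we need. The one-prime covering condition was analyzed by Zhang \cite{Z} and Casolo \cite{C}. Passing to a smallest factor group that retains a given vertex, as in Section~4, is a familiar device in this area (see for instance \cite{ACDKP}). The same is true of the use of set stabilizers for imprimitive modules (see \cite{MW}).

Examples showing that the results are sharp are given in Remark~\ref{sharp}. All groups from now on are finite.

\section{Preliminaries}

Throughout, $p$ and $q$ are distinct primes, $R(G)$ is the solvable radical of $G$, and $\Phi(G)$ is its Frattini subgroup. We follow \cite{Is} for character theory. The Clifford correspondence and the theorems of Gallagher and It\^o--Michler will be used freely.

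An \emph{$H$-module} is a finite abelian group $V$, written additively, on which $H$ acts by automorphisms. It is \emph{completely reducible} if it is a direct sum of irreducible submodules, possibly of different characteristics. The dual module $\irr V$ is faithful, irreducible or completely reducible exactly when $V$ is. A subgroup of $H$ of order coprime to $|V|$ has equally many fixed points on $V$ and on $\irr V$.

\begin{lemma}\label{gaschutz}
Let $G$ be a group, and set $F=\fit G$ and $\Phi=\Phi(G)$.
\begin{enumerate}[\upshape(a)]
\item If $N\nor G$ and $N\leq\Phi$, then $\fit{G/N}=F/N$. The group $F/\Phi$ has a complement in $G/\Phi$, and it is a direct product $V_1\times\cdots\times V_k$ of abelian minimal normal subgroups of $G/\Phi$.
\item Each group $V_i\rtimes (G/\cent G{V_i})$ is a factor group of $G$, and $R(G)\cap\bigcap_i\cent G{V_i}=F$.
\end{enumerate}
\end{lemma}

\begin{proof}
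Part (a) is due to Gasch\"utz (\cite[III.4]{Hu}). Let $X$ be a complement for $F/\Phi$. Factoring out $\cent X{V_i}$ and the $V_j$ with $j\neq i$ gives the first claim of (b). The second holds because $F/\Phi$ is the Fitting subgroup of the solvable group $R(G)/\Phi$, and so contains its centralizer in that group.
\end{proof}

The next statement follows from \cite[Corollary~1.10]{MW} and the Jordan--H\"older theorem.

\begin{lemma}\label{symplectic}
Let $H$ be a solvable group whose abelian normal subgroups are all cyclic. Then every non-cyclic chief factor of $H$ below $\fit H$ is $H$-isomorphic to $E/\mathbf{Z}(E)$ for some extraspecial normal subgroup $E$ of $H$.
\end{lemma}

Let $V$ be an $H$-module. A linear character of a complemented abelian normal subgroup extends to its inertia subgroup. Hence the irreducible character degrees of $\irr V\rtimes H$ are the numbers
\[
|H:\cent Hv|\,\psi(1),\qquad v\in V,\quad \psi\in\irr{\cent Hv}.
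\]
We say that \emph{$(H,V)$ separates $p$ and $q$} if none of these numbers is divisible by $pq$. In that case, taking $v=0$, we see that $pq$ divides no member of $\cd H$.

\begin{lemma}\label{sep}
Assume that $(H,V)$ separates $p$ and $q$.
\begin{enumerate}[\upshape(a)]
\item If $N\nor H$ and $W$ is an $N$-submodule of $V$, then $(N,W)$ and $(N/\cent NW,W)$ separate $p$ and $q$.
\item Every $v\in V$ is fixed by a Sylow $p$-subgroup or by a Sylow $q$-subgroup of $H$.
\item If $q$ divides $|H:\cent Hv|$, then $\cent Hv$ contains a Sylow $p$-subgroup of $H$ as an abelian normal subgroup. This applies whenever some normal $q$-subgroup of $H$ does not fix $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The semidirect products attached to the pairs in (a) are factor groups of the normal subgroup $\irr V\rtimes N$ of $\irr V\rtimes H$. For (b), take $\psi$ principal. In (c), the prime $p$ divides neither $|H:\cent Hv|$ nor any member of $\cd{\cent Hv}$, so the It\^o--Michler theorem applies.
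\end{proof}

\begin{lemma}\label{split}
Assume that $pq$ divides no member of $\cd G$. Let $U$ be an abelian minimal normal subgroup of $G$ of order prime to $q$. Let $Q$ be a $q$-subgroup of $G$ such that $QU$ is normal in $G$ but $Q$ is not. Then $U$ has a complement $X$ in $G$. Moreover, for every non-principal $\lambda\in\irr U$, the group $\cent X\lambda$ contains a Sylow $p$-subgroup of $X$ as an abelian normal subgroup.
\end{lemma}

\begin{proof}
The subgroup $\cent UQ=\cent U{QU}$ is normal in $G$. It is not $U$, as otherwise $Q$ would be characteristic in $QU$. So $\cent UQ=1$, and the Frattini argument shows that $X=\mathbf{N}_G(Q)$ complements $U$. Now $(X,\irr U)$ separates $p$ and $q$, and the normal subgroup $Q$ of $X$ fixes no non-principal character of $U$. Apply Lemma~\ref{sep}(c).
\end{proof}

If $V$ is the additive group of a finite field, then $\Gamma(V)$ denotes the group of maps $x\mapsto ax^\sigma$, where $a\neq0$ and $\sigma$ is a field automorphism. The multiplications $x\mapsto ax$ form a cyclic normal subgroup $\Gamma_0(V)$ with cyclic factor group. We write $H\leq\Gamma(V)$ if this inclusion holds for some field structure on the faithful $H$-module $V$.

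\section{Orbit theorems for two primes}

The goal of this section is Theorem~\ref{orbit}, which reduces the separation of two primes to a condition on one prime. Following \cite{C}, we say that \emph{$(H,V)$ satisfies $\Np$} if $p$ divides $|H:\cent HV|$ and, for every non-zero $v\in V$, the group $\cent Hv$ contains a Sylow $p$-subgroup of $H$ as a normal subgroup.

In this situation each non-zero vector is fixed by exactly one Sylow $p$-subgroup. So, if $P$ is one of them,
\begin{equation}\label{count}
|\mathrm{Syl}_p(H)|=\frac{|V|-1}{|\cent VP|-1}.
\end{equation}

\begin{theorem}[see {\cite[Lemma~4]{Z}} and \cite{C}]\label{known}
Let $V$ be a faithful $H$-module such that $(H,V)$ satisfies $\Np$. Then $V$ is irreducible. If $H$ is solvable, then either $H\leq\Gamma(V)$, or $p=3$, $|V|=9$ and $H$ is $\SL_2(3)$ or $\GL_2(3)$.
\end{theorem}

\begin{lemma}\label{semilinear}
Assume that $H\leq\Gamma(V)$ and that $(H,V)$ satisfies $\Np$. Let $P\in\mathrm{Syl}_p(H)$, and set $H_0=H\cap\Gamma_0(V)$, $n=|V|$ and $s=|\cent VP|$. Then $p\nmid|H_0|$, $n=s^{|P|}$, the group $[H_0,P]$ has order $(n-1)/(s-1)$, and $\cent H{H_0}=H_0$. If $p\nmid n$, then $p$ is odd.
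\end{lemma}

\begin{proof}
Conjugating by a multiplication, we may assume that $P$ fixes the identity element of the field. Then $P$ consists of field automorphisms, so $P\cap H_0=1$ and $n=s^{|P|}$.

As $H_0P\nor H$, the number of Sylow $p$-subgroups of $H$ is $|H_0:\cent{H_0}P|=|[H_0,P]|$. By \eqref{count} this number is $1+s+\cdots+s^{|P|-1}$, which exceeds $\sqrt n$. Hence the multipliers in $H_0$ do not all lie in a proper subfield, and $\cent H{H_0}=H_0$. Finally, if $p=2$ and $s$ is odd, then the above sum is even, against $p\nmid|H_0|$.
\end{proof}

The next lemma depends on the classification of the finite simple groups. It is not needed for the solvable case of our results, which is independent of the classification.

\begin{lemma}\label{nonsolvable}
Let $V$ be a faithful module for a non-solvable group $H$, and assume that $(H,V)$ satisfies $\Np$. Then $V$ is a $p$-group and $R(H)$ is a nilpotent $p'$-group.
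\end{lemma}

\begin{proof}
Let $\ell$ be the characteristic of the irreducible module $V$. The proper subspaces $\cent VP$, for $P\in\mathrm{Syl}_p(H)$, partition the non-zero vectors and are permuted transitively by $H$. If they have order $2$, then $H$ is transitive on the non-zero vectors. Otherwise their cosets are the lines of a non-trivial linear space on which $V\rtimes H$ is flag-transitive.

The groups of the first kind were classified by Hering (\cite{He}; see \cite[Appendix~1]{Li1}), and those of the second kind by Liebeck \cite{Li2}. By these results, a non-solvable group $H$ of either kind has a normal subgroup $L$ as in one of the following cases.
\begin{enumerate}[\upshape(i)]
\item $L$ is a quasisimple group $\SL_a(r)$, $\mathrm{Sp}_{2a}(r)$, $\mathrm{G}_2(r)$ or $\mathrm{Sz}(r)$, and $V$ is its natural module. Here $r$ is a power of $\ell$, and $\ell=2$ in the last two cases.
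\item $H$ is transitive on the non-zero vectors, $|H:L|\leq2$, and $(|V|,L)$ is one of $(2^4,A_6)$, $(2^4,A_7)$, $(2^6,\mathrm{G}_2(2)')$, $(3^6,\SL_2(13))$.
\item $L\cong\SL_2(5)$ and $|V|=r^2$, with $r\in\{9,11,19,29,59\}$.
\item $|V|=3^4$, $L$ is extraspecial of order $2^5$, and $H/L$ is $A_5$ or $S_5$.
\end{enumerate}
In (i)--(iii), the group $R(H)$ centralizes the irreducible quasisimple group $L$, so it is cyclic by Schur's lemma. In (iv) we have $R(H)=L$. Thus $R(H)$ is a nilpotent $\ell'$-group, and it remains to prove $p=\ell$. Assume the contrary.

In case (i), let $v$ be a highest weight vector. Then $T=\mathbf{O}_\ell(\cent Lv)$ is the unipotent radical of a proper parabolic subgroup of $L$, so its centralizer in $\mathrm{Aut}(L)$ is an $\ell$-group (\cite[Theorem~2.6.5]{GLS}). The Sylow $p$-subgroup $P$ fixing $v$ commutes with $T$, as both are normal in $\cent Hv$. Hence $P$ centralizes $L$, and $\cent VP$ is a proper non-zero $L$-submodule. This is impossible.

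In case (ii), the prime $p$ divides $|H|$ but not $\ell(|V|-1)$. This leaves only $L=A_7$ and $p=7$. But then $\cent Lv\cong\SL_3(2)$ for $v\neq0$, and this group has no normal Sylow $7$-subgroup.

In case (iii) with $r$ prime, we have $H=LZ$ for a group $Z$ of scalars. The normal subgroups $L$ and $Z$ both act fixed-point freely, so neither has order divisible by $p$. This contradicts $p\mid|H|$.

In the remaining cases $|V|=3^4$ and $p\in\{2,5\}$. By \eqref{count} there are $10$ or $40$ Sylow $p$-subgroups, against Sylow's theorem.
\end{proof}

We also need to control the kernel of such an action.

\begin{lemma}\label{kernel}
Let $U$ be a non-zero $X$-module. Assume that, for every non-zero $u\in U$, the group $\cent Xu$ contains a Sylow $p$-subgroup of $X$ as an abelian normal subgroup. Let $P\in\mathrm{Syl}_p(X)$. Then one of the following holds.
\begin{enumerate}[\upshape(a)]
\item $[P,X]\leq\fit X$.
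\item $p=3$, $|U|=9$, and $X/\cent XU$ is $\SL_2(3)$ or $\GL_2(3)$.
\item $U$ is a $p$-group, and $R(X)$ has a normal Sylow $p$-subgroup.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $C=\cent XU$ and $P_1=P\cap C$. Both $P$ and $C$ are normal in $\cent Xu$ for a suitable $u\neq0$. So $[P,C]\leq P_1$, and $P_1$ is a normal Sylow $p$-subgroup of $C$; in particular $P_1\nor X$. If $P=P_1$, then (a) holds. Otherwise $(X/C,U)$ satisfies $\Np$.

If $X/C$ is non-solvable, then Lemma~\ref{nonsolvable} shows that $U$ is a $p$-group and $R(X)C/C$ is a $p'$-group. Then $P_1$ is a Sylow $p$-subgroup of $R(X)$, and (c) holds.

By Theorem~\ref{known} we may now assume $X/C\leq\Gamma(U)$, so that $X'C/C$ is cyclic. The abelian group $P$ centralizes $P_1$ and $C/P_1$, and therefore so does its normal closure $L$ in $X$. Thus $L\cap C$ lies in the second centre of $L$. The normal subgroup $L\cap X'C$ of $X$ is cyclic modulo $L\cap C$, so it is nilpotent. It contains $[P,X]$, and (a) follows.
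\end{proof}

Suppose that $V=\bigoplus_{i\in\Omega}W_i$, where $|\Omega|\geq2$ and $H$ permutes the non-zero subspaces $W_i$ transitively. The \emph{support} of a vector is the set of indices at which it has a non-zero component. We write $H_\Sigma$ for the setwise stabilizer of $\Sigma\subseteq\Omega$. If $v$ has support $\Sigma$, then $\cent Hv\leq H_\Sigma$.

\begin{lemma}\label{support}
In this setting, assume that $V$ is irreducible and that $(H,V)$ separates the primes $a$ and $b$. Let $\Sigma\subsetneq\Lambda\subseteq\Omega$ be such that $H_\Lambda\leq H_\Sigma$ and $a$ divides $|H:H_\Sigma|$. Let $v$ have support $\Sigma$. Then $v$ is fixed by a unique Sylow $b$-subgroup $S$ of $H$, and $S$ centralizes $W_j$ for every $j\in\Lambda-\Sigma$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{sep}(c). Let $u$ have support $\Lambda-\Sigma$. The group $\cent H{v+u}$ stabilizes $\Lambda$, hence also $\Sigma$, and so it fixes both $v$ and $u$. By Lemma~\ref{sep}(c) it contains a Sylow $b$-subgroup of $H$, which must be $S$. Thus $S$ fixes every vector with support $\Lambda-\Sigma$.

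We have $|W_i|>2$, since otherwise the unique vector with support $\Omega$ would span a proper submodule. Therefore the vectors with support $\Lambda-\Sigma$ span $\bigoplus_{j\in\Lambda-\Sigma}W_j$.
\end{proof}

We can now treat solvable groups.

\begin{theorem}\label{solvable}
Let $V$ be a faithful completely reducible module for a solvable group $H$. Assume that $pq$ divides $|H|$ and that $(H,V)$ separates $p$ and $q$. Then $p$ or $q$ divides $|\fit H|$.
\end{theorem}

\begin{proof}
Take a counterexample with $|H||V|$ minimal, and set $F=\fit H$, $\Phi=\Phi(H)$ and $X=H/F$. By Clifford's theorem and Lemma~\ref{sep}(a),
\begin{equation}\label{minimal}
\text{no proper normal subgroup of $H$ has order divisible by $pq$.}
\end{equation}
The same is then true of $X$.

\smallskip
\emph{Step 1. The structure of $H/\Phi$.}
By Lemma~\ref{gaschutz}, $M=\irr{F/\Phi}$ is a faithful completely reducible $X$-module and $H/\Phi\cong(F/\Phi)\rtimes X$. Hence $(X,M)$ separates $p$ and $q$. Also $|M|$ is prime to $pq$, and $pq$ divides $|X|$. By minimality, after interchanging $p$ and $q$ if necessary, $Q=\mathbf{O}_q(X)$ is non-trivial. Write $M=U\oplus C$, where $U=[M,Q]\neq0$ and $C=\cent MQ$.

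Let $0\neq u\in U$. By Lemma~\ref{sep}(c), the group $\cent Xu$ contains a Sylow $p$-subgroup $P$ of $X$ as a normal subgroup. For $c\in C$, the same lemma shows that $\cent X{u+c}=\cent Xu\cap\cent Xc$ contains a Sylow $p$-subgroup of $X$, which must be $P$. So the normal subgroup $\cent XC$ contains $P$ and $Q$, and it equals $X$ by \eqref{minimal}. Then $H/\Phi$ has a direct factor of order $|C|$, and \eqref{minimal} gives $C=0$.

Thus $U=M$ and $(X,U)$ satisfies $\Np$. As $p\nmid|U|$, Theorem~\ref{known} shows that $U$ is irreducible and $X\leq\Gamma(U)$. In particular, $F/\Phi$ is the unique minimal normal subgroup of $H/\Phi$.

Set $X_0=X\cap\Gamma_0(U)$. By Lemma~\ref{semilinear}, $p$ is odd and $X_0$ is a self-centralizing $p'$-subgroup of $X$. Hence $Q\cap X_0\neq1$, and $q$ divides $|X_0|$. Since $X/X_0$ is cyclic, \eqref{minimal} now gives $X=X_0P$ with $|P|=p$. Setting $n=|U|$ and $s=|\cent UP|$, we have
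\[
n=s^p,\qquad X'=[X_0,P],\qquad |X'|=\frac{n-1}{s-1}.
\]
In particular $X$ is not nilpotent, and $h(H)=3$.

\smallskip
\emph{Step 2. The module $V$ is irreducible.}
As $V$ is faithful, it has an irreducible summand $W$ such that $h(H/D)=3$, where $D=\cent HW$. If $D\not\leq\Phi$, then $F\leq D\Phi$, and so $H/D\Phi$ is metacyclic. Since $D\Phi/D\leq\Phi(H/D)$, this would give $h(H/D)\leq2$. Hence $D\leq\Phi$ and $\fit{H/D}=F/D$. So $(H/D,W)$ is also a counterexample, and $V=W$.

\smallskip
\emph{Step 3. The module $V$ is imprimitive.}
Otherwise every abelian normal subgroup of $H$ acts homogeneously, and is therefore cyclic. By Lemma~\ref{symplectic}, $F/\Phi$ is $H$-isomorphic to $E/\mathbf{Z}(E)$ for some extraspecial $E\nor H$. The group $H'$ centralizes $\mathbf{Z}(E)$, so it preserves the non-degenerate commutator form on $E/\mathbf{Z}(E)$. Hence $U$ is self-dual as an $X'$-module.

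Write $n=\ell^k$ with $\ell$ prime, and let $X'$ be generated by multiplication by $\xi\in\mathbb{F}_n$. As an $\mathbb{F}_\ell$-linear map, this generator has eigenvalues $\xi^{\ell^i}$ for $0\leq i<k$. By self-duality, $\xi^{-1}=\xi^{\ell^i}$ for some $i$. Then also $\xi^{-1}=\xi^{\ell^{k-i}}$, so we may take $i\leq k/2$. It follows that $|X'|\leq\sqrt n+1$. But $p\geq3$ gives $|X'|\geq s^{p-1}+s+1>\sqrt n+1$, a contradiction.

\smallskip
We can therefore write $V=\bigoplus_{i\in\Omega}W_i$, where $|\Omega|\geq2$ and $H$ acts primitively on $\Omega$. Let $B$ be the kernel of this action, and set $Y=H/B$. The point stabilizers are maximal subgroups of $H$, so $\Phi\leq B$. By Step~1, either $B=\Phi$ or $F\leq B$.

\smallskip
\emph{Step 4. The case $B=\Phi$.}
Here $F/\Phi$ is a regular normal subgroup of $Y$. So $|\Omega|=n$, and a point stabilizer acts on $\Omega$ as $X$ acts on $F/\Phi$. Every subset of $\Omega$ is the support of a vector. By Lemma~\ref{sep}(b), every subset is then stabilized by a subgroup of $Y$ of order $p$ or $q$. We count the subsets covered in this way, noting that each such subgroup fixes a point because $n$ is prime to $pq$.

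The group $X$ has one subgroup of order $q$, and it lies in $X_0$. Hence $Y$ has at most $n$ subgroups of order $q$. Each fixes exactly one point, and so has at most $(n+1)/2$ orbits.

By \eqref{count}, $X$ has fewer than $n$ subgroups of order $p$, so $Y$ has fewer than $n^2$. Each fixes exactly $s$ points. As $p\geq3$ and $n\geq4s$, each has
\[
s+\frac{n-s}{p}\leq\frac{n+2s}{3}\leq\frac n2
\]
orbits. Therefore
\[
2^n\leq n\cdot2^{(n+1)/2}+n^2\cdot2^{n/2},
\]
which implies $2^{n/2}\leq n^2+2n$. This fails for $n\geq27$.

As $n=s^p$, we are left with $n=8$, $s=2$, $p=3$ and $|X_0|=q=7$, so that $|Y|=168$. Take a subgroup of $Y$ of order $3$. Let $\Sigma$ consist of its two fixed points, and let $\Lambda$ be the union of $\Sigma$ with one of its orbits of length $3$. The elements of order $7$ in $Y$ are $7$-cycles, so they stabilize neither $\Sigma$ nor $\Lambda$. The involutions of $Y$ have no fixed points, so they do not stabilize $\Lambda$. Hence $Y_\Lambda$ is the chosen subgroup of order $3$, and $H_\Lambda\leq H_\Sigma$.

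By Lemma~\ref{support} with $(a,b)=(7,3)$, a Sylow $3$-subgroup of $H$ fixes the three points of $\Lambda-\Sigma$. But such a subgroup has only two fixed points on $\Omega$, a contradiction.

\smallskip
\emph{Step 5. The case $F\leq B$.}
Now $Y$ is a primitive factor group of $X=X_0P$. So $z=|\Omega|$ is a prime, and $Y$ is either cyclic of order $z$ or a Frobenius group of order $zp$. In the first case $z\in\{p,q\}$, by \eqref{minimal}. Write $\Omega=\{1,\dots,z\}$.

The group $B$ is a subdirect product of the groups $B/\cent B{W_j}$, which are isomorphic to one another. Consequently,
\begin{equation}\label{acts}
\text{a non-trivial Sylow subgroup of $B$ centralizes none of the $W_j$.}
\end{equation}

Suppose that $z$ is odd and $z\in\{p,q\}$. Set $a=z$, and let $b$ be the other prime. Fix a non-zero $v\in W_1$. Since $|Y|$ is odd, Lemma~\ref{support} applies to $\Sigma=\{1\}$ and $\Lambda=\{1,j\}$ for each $j\neq1$. So the Sylow $b$-subgroup fixing $v$ centralizes every $W_j$ with $j\neq1$. It then lies in $B$, against \eqref{acts}.

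Suppose next that $z\notin\{p,q\}$. Then $Y$ is a Frobenius group of odd order $zp$, and $z\geq2p+1$. For $\Sigma=\{1,2\}$ we have $H_\Sigma=B$. If $j>2$ and $\{1,2,j\}$ has a non-trivial stabilizer in $Y$, then some element of $Y$ maps $1$ to $2$ and $2$ to $j$. Only $p$ elements of $Y$ map $1$ to $2$, and $p<z-2$. So we can choose $j>2$ such that $H_\Lambda=B$ for $\Lambda=\{1,2,j\}$. By Lemma~\ref{support} with $(a,b)=(p,q)$, a Sylow $q$-subgroup of $H$ lies in $B$ and centralizes $W_j$. This again contradicts \eqref{acts}.

Finally, suppose that $z=q=2$. The non-zero vectors of $W_1$ and $W_2$ lie in $H$-orbits of even length. By Lemma~\ref{sep}(c) and \eqref{acts}, both pairs $(B/\cent B{W_j},W_j)$ satisfy $\Np$. By Theorem~\ref{known}, each group $B/\cent B{W_j}$ is metacyclic, or is $\SL_2(3)$ or $\GL_2(3)$. Hence the order of every chief factor of $B$ is a prime or $4$.

On the other hand, $B/F$ contains every Sylow $p$-subgroup of $X$. So $(B/F,U)$ satisfies $\Np$, and $U$ is an irreducible $B$-module. Thus $F/\Phi$ is a chief factor of $B$ of order $s^p$ with $p\geq3$. This contradiction finishes the proof.
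\end{proof}

\begin{theorem}\label{orbit}
Let $V$ be a faithful irreducible $H$-module such that $(H,V)$ separates $p$ and $q$. Assume that $p$ divides $|R(H)|$ and $q$ divides $|H|$. Then $(H,V)$ satisfies $\Np$ or $\Nq$.
\end{theorem}

\begin{proof}
A non-trivial normal subgroup of $H$ fixes no non-zero vector. By Lemma~\ref{sep}(c), we therefore have $\Np$ if $\mathbf{O}_q(H)\neq1$, and $\Nq$ if $\mathbf{O}_p(H)\neq1$. Assume then that $|\fit H|$ is prime to $pq$, and set $R=R(H)$. Theorem~\ref{solvable}, applied to $(R,V)$, shows that $q\nmid|R|$.

The group $R$ has no normal Sylow $p$-subgroup. Choose $M\nor H$, with $M\leq R$, maximal such that $R/M$ has no normal Sylow $p$-subgroup. Let $U$ be a minimal normal subgroup of $H/M$ inside $R/M$, and let $P\in\mathrm{Syl}_p(R/M)$. Then $PU$ is normal in $H/M$ while $P$ is not, so $U$ is a $p'$-group.

Apply Lemma~\ref{split} with $p$ and $q$ interchanged. It gives a complement $X$ for $U$ in $H/M$ such that $(X,\irr U)$ satisfies the hypothesis of Lemma~\ref{kernel} for the prime $q$. As $q\nmid|U|$, conclusion (a) of that lemma holds. So, for $Q\in\mathrm{Syl}_q(X)$, the solvable group $Q\fit X$ is normal in $X$. But $R(X)\cong(R/M)/U$ is a $q'$-group, whereas $q$ divides $|H/R|$ and hence $|X|$. This is a contradiction.
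\end{proof}

\section{The action on the chief factors}

We now determine how a missing edge $\{p,q\}$ constrains the groups $G/\cent G{V_i}$ of Lemma~\ref{gaschutz}. The outcome is the following.

\begin{theorem}\label{chief}
Let $p$ and $q$ be non-adjacent vertices of $\Delta(G)$, and let $P\in\mathrm{Syl}_p(R(G))$. Let $V$ be one of the chief factors $V_i$ of Lemma~\ref{gaschutz}, and set $H=G/\cent GV$. Then one of the following holds.
\begin{enumerate}[\upshape(a)]
\item The image of $[P,G]$ in $H$ is nilpotent.
\item $\{p,q\}=\{2,3\}$, $|V|=9$ and $H=\GL_2(3)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{orbit} applies only when both primes divide $|H|$. If $q$ does not divide $|H|$, the missing edge may be invisible in $V\rtimes H$, and we have to locate another chief factor that detects it. We deal with this case first.

\begin{proposition}\label{descent}
Assume that $q\in\rho(G)$ and that $pq$ divides no member of $\cd G$. Let $P\in\mathrm{Syl}_p(R(G))$, and let $N$ be a normal subgroup of $G$ of index prime to $q$. Then $[P,G]N/N$ is nilpotent.
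\end{proposition}

\begin{proof}
Choose $M\nor G$, with $M\leq N$, maximal such that $q\in\rho(G/M)$. Then $M<N$. The image of $P$ lies in a Sylow $p$-subgroup of $R(G/M)$, so we may assume $M=1$.

Let $U\leq N$ be a minimal normal subgroup of $G$, and let $Q\in\mathrm{Syl}_q(G)$. By the choice of $M$, the group $QU/U$ is abelian and normal in $G/U$, whereas $Q$ is not both abelian and normal in $G$. There are three cases.

\smallskip
\textbf{(i)} \emph{$U$ is an abelian $q'$-group.}

Here $Q$ is abelian, and hence not normal. By Lemma~\ref{split}, we can apply Lemma~\ref{kernel} to the action of $G/U$ on $\irr U$. The group $Q$ does not centralize $U$, so $G/\cent GU$ has a non-trivial abelian normal Sylow subgroup. Neither $\SL_2(3)$ nor $\GL_2(3)$ has one, and this excludes conclusion (b) of Lemma~\ref{kernel}. Under either of the other two conclusions, the image of $[P,G]$ in $G/U$ is nilpotent. As $U\leq N$, we are done.

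\smallskip
\textbf{(ii)} \emph{$U$ is a $q$-group.}

Here $Q$ is normal, and hence non-abelian. So $Q'=U\leq\mathbf{Z}(Q)$ and $Q\leq N$. Let $X$ be a complement for $Q$ in $G$, and let $\lambda\in\irr U$ be non-principal.

The group $\cent X\lambda$ acts coprimely on $Q$, so it fixes some $\theta\in\irr Q$ lying over $\lambda$ (\cite[Theorem~13.28]{Is}). As $\theta_U$ is a multiple of $\lambda$, the inertia subgroup of $\theta$ in $G$ is exactly $Q\cent X\lambda$. The character $\theta$ extends to this subgroup by \cite[Corollary~8.16]{Is}. Hence
\[
\theta(1)\,|X:\cent X\lambda|\,\psi(1)\in\cd G\qquad\text{for all }\psi\in\irr{\cent X\lambda}.
\]
Since $\theta$ is non-linear, $q$ divides $\theta(1)$, and so none of these degrees is divisible by $p$. Thus $\cent X\lambda$ contains a Sylow $p$-subgroup of $X$ as an abelian normal subgroup.

As $U$ is not a $p$-group, conclusion (a) of Lemma~\ref{kernel} holds for $X\cong G/Q$. So the image of $[P,G]$ in $G/Q$ is nilpotent, and the same is true of its image in $G/N$.

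\smallskip
\textbf{(iii)} \emph{$U$ is non-abelian.}

We claim that $q$ divides $\theta(1)|G:I_G(\theta)|$ for some $\theta\in\irr U$. If $q$ divides $|U|$, this follows from the It\^o--Michler theorem. Otherwise $Q$ is abelian and not normal in $QU$, so $q$ divides $\chi(1)$ for some $\chi\in\irr{QU}$. Let $\theta$ be an irreducible constituent of $\chi_U$. If $\theta$ were invariant in $QU$, it would extend, and Gallagher's theorem would give $\chi(1)=\theta(1)$, which is prime to $q$. So $q$ divides $|QU:I_{QU}(\theta)|$. This index divides $|G:I_G(\theta)|$ because $QU\nor G$, and the claim is proved.

For $\varphi\in\irr{R(G)}$, consider the character $\theta\times\varphi$ of the normal subgroup $U\times R(G)$. An irreducible character of $G$ lying over it has degree divisible by $q$ and by $\varphi(1)$. Hence $p\notin\rho(R(G))$. Therefore $P\nor G$ and $[P,G]\leq P$.
\end{proof}

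\begin{proof}[Proof of Theorem~\ref{chief}]
If $P$ centralizes $V$, then (a) is clear. If $q\nmid|H|$, then (a) follows from Proposition~\ref{descent}. So we may assume that $p$ divides $|R(H)|$ and $q$ divides $|H|$.

Since $V\rtimes H$ is a factor group of $G$, the pair $(H,\irr V)$ separates $p$ and $q$. By Theorem~\ref{orbit}, it satisfies $\Np$ or $\Nq$.

If $H$ is non-solvable, then $R(H)$ is nilpotent by Lemma~\ref{nonsolvable}, and it contains the image of $[P,G]$. If $H$ is solvable, we use Theorem~\ref{known}. Either $H'$ is cyclic or quaternion, and (a) holds, or $|V|=9$ and $H=\GL_2(3)$. In the last case $pq$ divides $48$, and we get (b).
\end{proof}

\section{Proofs of the main results}

Let $R=R(G)$ and $F=\fit G=\fit R$. With the notation of Lemma~\ref{gaschutz}, set $H_i=G/\cent G{V_i}$, and let $R_i$ be the image of $R$ in $H_i$. By that lemma, $R/F$ embeds in $R_1\times\cdots\times R_k$, and each $V_i\rtimes H_i$ is a factor group of $G$.

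\begin{proof}[Proof of Theorem~\ref{edge}]
If conclusion (b) of Theorem~\ref{chief} holds for some $V_i$, then $\{p,q\}=\{2,3\}$ and $V_i\rtimes H_i\cong\AGL_2(3)$. Otherwise the subgroup $[P,G]$ of $R$ has nilpotent image in every $R_i$. Then $[P,G]F/F$ is a nilpotent normal subgroup of $G/F$, as required.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $r$ be the complete vertex of $\Delta(G)$ if there is one, and any prime otherwise. Call an index $i$ \emph{exceptional} if $|V_i|=9$, $H_i=\GL_2(3)$, and the vertices $2$ and $3$ are non-adjacent in $\Delta(G)$.

Assume that $i$ is not exceptional. Let $p\neq r$ be a prime, and let $P\in\mathrm{Syl}_p(R)$. If $p\notin\rho(G)$, then $P\nor G$. If $p\in\rho(G)$, then some other vertex is not adjacent to $p$, and Theorem~\ref{chief} applies. In both cases the image of $[P,G]$ in $R_i$ is nilpotent and normal, so it lies in $\fit{R_i}$. Thus the Sylow $p$-subgroups of $R_i/\fit{R_i}$ are central for every $p\neq r$. This group is then nilpotent, and $h(R_i)\leq2$.

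If $i$ is exceptional, then $R_i$ is a normal subgroup of $\GL_2(3)$. So $h(R_i)\leq3$, with equality only when $R_i=H_i$. We conclude that $h(R/F)\leq3$, that is, $h(R)\leq4$.

Suppose that $h(R)=4$. Then $R_i=H_i$ for some exceptional index $i$. Let $N$ be the kernel of the epimorphism from $G$ onto $V_i\rtimes H_i\cong\AGL_2(3)$. The image of $R$ is a normal subgroup that maps onto $H_i$, so it contains $[V_i,H_i]=V_i$. Hence $G=RN$ and
\[
G/(R\cap N)\cong\AGL_2(3)\times G/R.
\]
If $G\neq R$, then $G/R$ has even order and no non-trivial normal $2$-subgroup, so it has an irreducible character of even degree. As $3\in\cd{\AGL_2(3)}$, the vertices $2$ and $3$ would then be adjacent in $\Delta(G)$. Therefore $G=R$.

Conversely, $\AGL_2(3)$ has Fitting height $4$, so a solvable group that maps onto it has Fitting height at least $4$.
\end{proof}

\begin{rem}\label{sharp}
The group $\AGL_2(3)$ has degree set $\{1,2,3,4,8,16\}$, so its graph has no complete vertex. Its direct product with a non-abelian $5$-group has exactly one. Thus height $4$ occurs in both situations covered by the Main Theorem.

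Outside the exceptional case, the bound $3$ cannot be lowered, even for groups of odd order. Let $G=\mathbb{F}_{27}\rtimes H$, where $H$ is a subgroup of order $39$ in $\Gamma(\mathbb{F}_{27})$. Then $\cd G=\{1,3,13\}$ and $h(G)=3$. This group also shows that Theorem~\ref{edge} is sharp in two respects. For $p=13$ we have $[P,G]\not\leq\fit G$, and for $p=3$ we have $P\not\leq\fitt G$.

Finally, consider the graph defined like $\Delta(G)$ but from conjugacy class sizes. Casolo, Dolfi, Pacifici and Sanus \cite{CDPS} proved that, if this graph has at most one complete vertex, then $G$ is solvable of Fitting height at most $3$. For character degrees solvability cannot be expected, as $A_5$ shows. By the Main Theorem, however, the bound $3$ carries over to the solvable radical, and the solvable groups that map onto $\AGL_2(3)$ are the only exceptions.
\end{rem}

\end{document}
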